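\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{obs}[lemma]{Observation}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\title[Foliations Containing the Characteristic Foliation]{On Foliations Containing the Characteristic Foliation on a Divisor in a Holomorphic Symplectic Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

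\begin{definition}
A compact K\"ahler manifold $X$ of dimension $2n$ is called holomorphic symplectic if it carries a holomorphic two-form $\omega$ such that $\omega^n$ has no zeros. We call $X$ irreducible when $\pi_1(X)=1$ and $h^{2,0}(X)=1$. In that case $q$ denotes the Beauville--Bogomolov form.
\end{definition}

Let $D\subset X$ be a prime divisor and $n\geq 2$. On the smooth part of $D$, the kernel of $\omega|_D$ is a foliation $\F$ by curves, the characteristic foliation. Its normal bundle $N_\F=T_D/\F$ is symplectic of rank $2n-2$.

Suppose for the moment that $X$ is irreducible and $D$ is smooth. By the work of Hwang and Viehweg \cite{HV} and of Amerik and Campana \cite{AC}, the leaves are compact only when $D$ is uniruled. Amerik and Guseva \cite{AG} treated the next case in dimension four: if the leaves are non-compact but lie in the fibers of a rational fibration of $D$ by surfaces, then this fibration comes from a Lagrangian fibration of $X$. Campana conjectured that in every dimension the Zariski closure of a general leaf is a rational curve, a Lagrangian torus or $D$ itself, according as $q(D)$ is negative, zero or positive. For projective $X$, Abugaliev \cite{Ab1,Ab2} proved this assuming that an isotropic $D$ comes from a Lagrangian fibration; see also the survey \cite{AH}. The assumption follows from the hyperk\"ahler SYZ conjecture, proved recently by Engel and Mauri \cite{EM} and by OpenAI \cite{OAI}. Thus rational fibrations containing $\F$ are understood when $X$ is projective and irreducible and $D$ is smooth.

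Our main result is that the rational fibration can be replaced by an arbitrary foliation, possibly singular and with transcendental leaves.

\begin{theorem}\label{main}
Let $X$ be an irreducible holomorphic symplectic manifold of dimension $2n\geq4$, and let $D\subset X$ be a smooth connected divisor which is not uniruled. The following are equivalent:
\begin{enumerate}
\item[(i)] there is a foliation $\G$ on $D$, possibly singular, with $\F\subsetneq\G\subsetneq T_D$;
\item[(ii)] $q(D)=0$;
\item[(iii)] $D$ is the preimage of a hypersurface under a holomorphic Lagrangian fibration of $X$.
\end{enumerate}
If these conditions fail, then $N_\F$ is slope-stable with respect to the nef and big class $K_D$.
\end{theorem}

The new assertions are the stability and the implication from (i) to (ii). As far as we know, they are new already for fourfolds.

For ample $D$ we deduce that $\F$ has no transverse differential invariants except those coming from $\omega$. Let $R_k\to D$ be the bundle of $k$-jets of germs of submersions $u:(D,x)\to(\C^{2n-2},0)$ which pull the standard symplectic form back to $\omega|_D$. Such a germ is constant along the leaves. Taking its jets at the points of the leaf through $x$ therefore lifts $\F$ to a foliation by curves on $R_k$.

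\begin{corollary}\label{galois}
Let $D$ be a smooth ample divisor on an irreducible $X$ of dimension at least four. For every $k\geq1$, a very general leaf of the lifted foliation is Zariski dense in $R_k$.
\end{corollary}

In Malgrange's terminology \cite{Mal,CD}, the Galois groupoid of $\F$ is the full transversely symplectic one. Abugaliev's density theorem is the analogous statement for $k=0$.

Our second theorem determines the closure of a general leaf without assuming that $X$ is irreducible or projective, or that $D$ is smooth. We say that the prime divisor $D$ has \emph{mild singularities} if one of the following holds:
\begin{enumerate}
\item[(a)] the singular locus of $D$ is empty or has codimension at least $4$ in $D$;
\item[(b)] $X$ is projective, and $D$ is normal and $\Q$-factorial.
\end{enumerate}
A finite \'etale cover of $X$ is a product $T\times X_1\times\dots\times X_m$ of a torus $T=V/\Lambda$ and irreducible factors. Condition (a) survives such a cover, so we consider products. Write $\cO(D)=L_0\boxtimes L_1\boxtimes\dots\boxtimes L_m$.

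We call $D$ \emph{exceptional} if it is the preimage of a prime divisor of negative square on some $X_i$. Then $D$ is uniruled and its general leaf closes up to a rational curve \cite{Bou,AH}. Otherwise each $L_i$ becomes semiample on a birational model $X_i'$ of $X_i$ (Lemma \ref{model}). Let $D'$ be the transform of $D$ on $X'=T\times\prod X_i'$. Define $\psi=\psi_0\times\dots\times\psi_m$ on $X'$ as follows:
\begin{itemize}
\item $\psi_i$ is constant if $q(L_i)>0$;
\item $\psi_i$ is the Lagrangian fibration given by $L_i$ if $q(L_i)=0$ and $L_i$ is non-trivial;
\item $\psi_i$ is the identity if $L_i$ is trivial;
\item $\psi_0$ is the projection $T\to T/T'$. Here $V_0\subset V$ is the kernel of the Hermitian form $c_1(L_0)$, and $T'$ is the smallest subtorus whose Lie algebra contains the symplectic orthogonal $V_0^\perp$.
\end{itemize}

\begin{theorem}\label{closure}
Let $D\subset T\times X_1\times\dots\times X_m$ be a non-exceptional prime divisor with mild singularities. The Zariski closure of a very general leaf on $D'$ is an irreducible component of a fiber of $\psi|_{D'}$.
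\end{theorem}

\begin{corollary}\label{tri}
Let $X$ be irreducible of dimension $2n\geq4$ and let $D$ have mild singularities. The Zariski closure of a very general leaf is a rational curve if $q(D)<0$, and it is $D$ if $q(D)>0$. If $q(D)=0$, it becomes a smooth fiber of a Lagrangian fibration on a birational model of $X$.
\end{corollary}

The bound in (a) is optimal in every dimension. In Proposition \ref{example} we find ample divisors, singular in codimension $3$, on which the closure of a very general leaf is a Lagrangian manifold of general type. In particular the theorem of \cite{AG} fails for threefolds with ordinary double points.

Section 2 collects preliminaries. Section 3 proves Theorem \ref{closure}. It develops the idea of \cite{Ab2}, which is to show that the class of an invariant divisor comes from $X$ and is orthogonal to $D$. Section 4 contains the examples. In the last two sections a destabilizing subsheaf of $N_\F$ is turned into a twisted form on $D$, and this form is ruled out by combining Verbitsky's vanishing theorem with that of Akizuki and Nakano. The preprints \cite{EM,OAI} are used only for line bundles of square zero; the stability statement and Corollary \ref{galois} do not depend on them.

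\section{Partial connections and birational models}

We recall the properties of $q$ that we need on an irreducible $X$, from \cite{H1,Bou}. It has Lorentzian signature on real $(1,1)$-classes. For such classes, $\int\alpha\beta(\omega\bar\omega)^{n-1}$ is a positive multiple of $q(\alpha,\beta)$, and $\int\alpha\beta^{2n-1}$ is a positive multiple of $q(\alpha,\beta)q(\beta)^{n-1}$. Distinct prime divisors have non-negative product, and prime divisors of negative square are uniruled. If some divisor has positive square, then $X$ is projective. In that case the divisors in the open positive cone are big, and the pseudoeffective cone is $q$-dual to the closed movable cone.

A \emph{partial connection} on a bundle over $D$ is a holomorphic covariant derivative in the direction of $\F$. For instance $N_\F$ has the Bott connection, induced by the Lie bracket. Also $\cO_D(Z)$ has one if $\xi(x)/x$ is holomorphic for local equations $x$ of $Z$ and local generators $\xi$ of $\F$. The following is a case of Bott's vanishing argument.

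\begin{lemma}\label{bott}
Let $D$ be a smooth divisor and $L$ a line bundle on an irreducible $X$. If $L|_D$ has a partial connection outside a subset of codimension two in $D$, then $q(L,D)=0$.
\end{lemma}

\begin{proof}
The connection extends by Hartogs' theorem, so $c_1(L)$ maps to zero in $H^1(D,\F^*)$. Multiplication by $\omega^{n-1}$, as a map $\Omega^1_D\to K_D$, factors through $\F^*$. Hence $\int_Dc_1(L)(\omega\bar\omega)^{n-1}=0$.
\end{proof}

\begin{obs}\label{fibration}
For a foliation on a compact K\"ahler variety, there is a dominant meromorphic map $p$ to a compact K\"ahler manifold whose fiber through a very general point is the Zariski closure of the leaf through that point.
\end{obs}

See \cite{Bon} for the algebraic case. In general, the invariant subvarieties form countably many families with compactifiable parameter spaces, because the components of the Barlet space are compact. Choose a covering family whose members have the least possible dimension. The closure of the leaf through a very general point belongs to some covering family, and it lies in every member of the chosen family through that point. So there is only one such member, and the family defines $p$.

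The next remark is in the spirit of Ax's theorem \cite{Ax}.

\begin{obs}\label{gauss}
Let $Z$ be a compact variety with a foliation having a Zariski dense leaf. Let $\theta$ be a closed holomorphic one-form on $Z$, with values in a vector space, which vanishes on the foliation. Then the subspace $\theta(T_xZ)$ does not depend on the general point $x$.
\end{obs}

Indeed, locally $\theta=d\ell$, and $\theta(T_xZ)$ is the tangent space at $\ell(x)$ to the image of $\ell$. So $x\mapsto\theta(T_xZ)$ is a meromorphic map to a Grassmannian which is constant along the leaves.

\begin{lemma}\label{model}
Let $L$ be an effective line bundle on an irreducible $X$ with $q(L,E)\geq0$ for all prime divisors $E$. After finitely many flops of $L$-negative rays, leading to an irreducible holomorphic symplectic manifold $X'$, the bundle $L$ becomes semiample. If it is non-trivial of square zero, it defines a Lagrangian fibration on $X'$. No flops are needed if $X$ is not projective, or if $L=\cO(D)$ with $D$ smooth.
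\end{lemma}

\begin{proof}
Let $X$ be projective. The hypothesis excludes divisorial contractions in the minimal model program for $L$. The flops preserve smoothness and terminate \cite[Theorem 4.1]{MZ}, so $L$ becomes nef. A smooth divisor of non-negative square is already nef, as Abugaliev and Pereira observed \cite[Corollary 8.5]{Ab2}.

If $X$ is not projective, then $q$ is negative semidefinite on the N\'eron--Severi group, so $L$ lies in its kernel. Thus $L$ has degree zero on every curve, and it is nef by \cite[Proposition 3.2]{H2}.

Finally, a nef line bundle on an irreducible holomorphic symplectic manifold is semiample, and it defines a Lagrangian fibration if it is non-trivial and isotropic \cite[Theorems 1.1 and 1.2]{EM}, \cite{OAI}.
\end{proof}

All components of all fibers of such a fibration are Lagrangian \cite{Mat}. The lemma applies to the bundles $L_i$, $i\geq1$, of a non-exceptional divisor $D$. For if $q(L_i,E)<0$, then $E$ is a fixed component of $|L_i|$, and by the K\"unneth formula $D$ is the preimage of $E$. The bundle $L_0$ is semiample, as is any effective line bundle on a torus.

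\section{The closure of a general leaf}

We begin with a substitute for the Lefschetz theorem which is valid for all semiample divisors. Homology and cohomology have real coefficients.

\begin{lemma}\label{gysin}
Let $\Delta$ be an effective semiample divisor on a compact K\"ahler manifold $Y$, and let $z\in H^j(\operatorname{Supp}\Delta)$. The class of $z\cap[\Delta]$ in $H^{j+2}(Y)$ is divisible by $[\Delta]$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j<0$ being empty. The class $z$ extends to a neighbourhood of $\Delta$. In this neighbourhood a multiple of $\Delta$ deforms to a smooth member $S$ of a base point free system. So we may assume $\Delta=S$.

Choose a general pencil containing $S$, with base locus $C$, and let $\tilde Y\to\mathbb P^1$ be the blow-up of $C$. Denote the inclusions by $i:S\to Y$ and $\iota:C\to S$. The image of $H^*(\tilde Y)$ in $H^*(S)$ is
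$$I=i^*H^*(Y)+\iota_*H^{*-2}(C).$$
By Deligne's theorem \cite[4.1.1]{De}, whose proof is valid for K\"ahler manifolds, $I$ is the space of monodromy invariants. It is therefore a Hodge substructure compatible with the Lefschetz decomposition. The Hodge--Riemann relations show that the intersection form is non-degenerate on $I$.

Write $z=i^*a+\iota_*w+z'$ with $z'$ orthogonal to $I$. Then $i_*z'=0$. By induction $\iota_*w=i^*[S]\cdot u$ for some $u$, and so $i_*z=[S]\cdot(a+i_*u)$.
\end{proof}

Now let $D$ be as in Theorem \ref{closure}. Let $p:D\dasharrow R$ be the map of Observation \ref{fibration}, and $\kappa_R$ a K\"ahler form on $R$. In case (b) we take $R$ projective and $\kappa_R$ in the class of a hyperplane section. Integration of $p^*\kappa_R$ over $D'$ defines a closed positive $(2,2)$-current $\Theta$ on $X'$.

\begin{lemma}\label{divisible}
There is a real $(1,1)$-class $\alpha$ on $X'$ with $[\Theta]=[D']\cdot\alpha$.
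\end{lemma}

\begin{proof}
The class of $p^*\kappa_R$ on $D_{\rm reg}$ extends to a class $z\in H^2(D)$. In case (b) this holds because it is the class of a $\Q$-Cartier divisor. In case (a), the sheaf $\R_D[\dim D]$ is perverse since $D$ is a hypersurface \cite[Theorem 5.1.20]{Di}. Hence cohomology with supports in $\operatorname{Sing}D$ vanishes in degrees less than $4$, and $H^2(D)\to H^2(D_{\rm reg})$ is onto.

Next, $D'$ contains no subvariety $W'$ of codimension two in $X'$ along which $X'\dasharrow X$ fails to be a local isomorphism. Indeed, the valuation $v=\operatorname{ord}_{W'}$ has discrepancy one over $X'$, hence also over $X$. So it is the order of vanishing along a subvariety of codimension two in $X$. As $D$ is normal, $v(D)\leq1$. The flops give $v(D')<v(D)$ by \cite[Lemma 3.38]{KM}, so $v(D')=0$. Consequently there is a smooth open set $D^\circ\subset D'$, with complement of codimension at least two, near which $X'$ is identified with $X$ and on which $p$ is holomorphic.

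Let $\mu:\hat X\to X$ and $\mu':\hat X\to X'$ be a common K\"ahler resolution, an isomorphism over $D^\circ$. The divisor $\hat D=\mu'^*D'$ is semiample, and $\hat D\leq\mu^*D$ by the negativity lemma. So $\mu^*z$ is defined on its support. By Lemma \ref{gysin} and the projection formula, $\mu'_*(\mu^*z\cap[\hat D])$ is divisible by $[D']$ in $H^4(X')$.

This class and $[\Theta]$ both come from $H_{4n-4}(D')$. That group injects into the Borel--Moore homology of $D^\circ$, where the two classes agree. Thus $[\Theta]=[D']\cdot\alpha$, and we may replace $\alpha$ by its $(1,1)$-part.
\end{proof}

Put $X_0'=T$ and $\dim X'_i=2n_i$, and write $\alpha=\sum\alpha_i$, $\omega=\sum\omega_i$. Let $\phi=\prod\phi_i$ be the Iitaka fibration of $D'$. Represent $c_1(L_i)$ by a semipositive form $\lambda_i$, which is constant for $i=0$ and is pulled back by $\phi_i$ from a multiple of the Fubini--Study form otherwise. Set $\lambda=\sum\lambda_i$ and $G=V_0^\perp$.

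The divisor $D'$ is the preimage of a divisor under $\phi$. At a general $x\in D'$, let $\G_x$ be the symplectic orthogonal of the reduced fiber of $\phi$. It contains $\F_x$, and it is the sum of $G$ and of the tangent spaces to the reduced fibers of $\psi_1,\dots,\psi_m$. In particular the leaves lie in the fibers of $\psi$.

To each factor we attach an even integer $r_i$ and a closed positive form $\tau_i$:
$$
\begin{array}{l|c|l}
\text{factor}&r_i&\tau_i\\ \hline
\text{the torus}&\dim G/(G\cap V_0)&\text{a constant volume form of }V/G\\
q(L_i)>0&2n_i&1\\
q(L_i)=0,\ L_i\not\simeq\cO&0&\lambda_i^{n_i}\\
L_i\simeq\cO&0&\text{a volume form}
\end{array}
$$
Then $\lambda_i^{r_i}\wedge\tau_i\neq0$ and $\lambda_i^{r_i+1}\wedge\tau_i=0$. Put $r=\sum r_i$ and $\tau=\bigwedge\tau_i$.

\begin{lemma}\label{zero}
In cohomology, $\alpha\lambda^{r-1}\tau=0$ if $r>0$, and $\alpha\tau=0$ if $r=0$.
\end{lemma}

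\begin{proof}
It suffices to show that $\alpha_i\lambda_i^{e_i}\tau_i=0$ for each $i$, where $e_i=\max(r_i-1,0)$.

The form $p^*\kappa_R\wedge\omega^{n-1}$ on $D'$ has holomorphic degree $2n-1$. At each point it comes from $T_{D'}/\F$, which has dimension $2n-2$, so it vanishes. Thus $\alpha\lambda\omega^{n-1}=0$. Taking K\"unneth components, we get $\alpha_i\lambda_i\omega_i^{n_i-1}=0$ for all $i$.

For $i\geq1$ this gives $q(\alpha_i,L_i)=0$, which settles the case $q(L_i)>0$. If $L_i$ is non-trivial and isotropic, recall that $x^{n_i+1}=0$ on the quadric $q(x)=0$ \cite{Bog}. Differentiating at $\lambda_i$ in the tangent direction $\alpha_i$ gives $\alpha_i\lambda_i^{n_i}=0$. For trivial $L_i$ there is nothing to prove.

On the torus, let $h$ and $a$ be the Hermitian forms representing $\lambda_0$ and $\alpha_0$. Define an antilinear map $j:V\to V$ by $\omega_0(ju,w)=h(w,u)$. It has kernel $V_0$ and image $G$. The equation $\alpha_0\lambda_0\omega_0^{n_0-1}=0$ says that
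$$a(ju,v)=a(jv,u)\qquad\text{for all }u,v\in V.$$
Taking $v\in V_0$ gives $a(G,V_0)=0$. So both $a|_G$ and $h|_G$ descend to $G/(G\cap V_0)$, where $h$ is definite and $j$ is bijective. On this quotient $a(ju,v)$ is symmetric, whereas $h(ju,v)=\omega_0(jv,ju)$ is skew and non-degenerate. The product of a skew matrix and a symmetric matrix has trace zero, so the trace of $a$ with respect to $h$ vanishes. This means that $\alpha_0\lambda_0^{e_0}$ is zero on $G$, as required.
\end{proof}

\begin{proposition}\label{constant}
At a general $x\in D'$, the differential of $p$ vanishes on $\cH_x=\G_x\cap T_xD'$. This space is a hyperplane in $\G_x$ if $r>0$, and it equals $\G_x$ if $r=0$.
\end{proposition}

\begin{proof}
Let $r>0$. The class $\lambda^r\tau$ is non-zero, so $\lambda^{r-1}\wedge\tau$ is non-zero on $D'$ at a general point $x$. At such a point $\tau$ is a volume form of $T_xX'/\G_x$. Hence $\cH_x$ is a hyperplane in $\G_x$, and $\lambda$ has rank at least $r-1$ on it.

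The closed positive current $\Theta\wedge\lambda^{r-2}\wedge\tau$ has class zero by Lemmas \ref{divisible} and \ref{zero}, so it vanishes. Thus $p^*\kappa_R\wedge\lambda^{r-2}=0$ on $\cH_x$. Diagonalizing these two semipositive forms simultaneously, we find that $p^*\kappa_R=0$ on $\cH_x$.

Let $r=0$. Then $G\subset V_0$, and $\G_x$ is tangent to the fiber of $\phi$, hence to $D'$. Put $\nu=\dim\phi(X')$. We can write $\tau=\lambda^\nu\wedge\tau'$, where $\tau'$ is the product of the volume forms of the factors with trivial $L_i$ and of a constant positive decomposable form inducing a volume form on $V_0/G$. As before, $\Theta\wedge\lambda^{\nu-1}\wedge\tau'=0$. Since $\dim\phi(D')=\nu-1$, the form $\lambda^{\nu-1}\wedge\tau'$ restricts to a volume form of $T_xD'/\G_x$. So $p^*\kappa_R=0$ on $\G_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closure}]
Let $Z$ be a very general fiber of $p$. It lies in a component $\Phi$ of a fiber of $\psi$, and it is tangent to $\cH$. If $r=0$, then $Z$ is invariant under translations by $G$, hence by $T'$, and it is tangent to the fibers of the other $\psi_i$. So $Z=\Phi$.

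Let $r>0$, and let $V'$ be the Lie algebra of $T'$. By Observation \ref{gauss}, the image of $T_xZ$ in $V'/G$ is a fixed subspace $G'/G$ for general $x\in Z$. The kernel of this projection is $\cH_x$. Let $T''$ be the subtorus generated by the differences of points of the image of $Z$ in $T$. Its Lie algebra $V''$ is spanned by the projections of the spaces $T_xZ$, so $V''\subset G'$.

We claim that $G\subset V''$. Otherwise $G\cap V''$ is a hyperplane $G''$ of $G$, and the hyperplane $\cH_x$ is the sum of $G''$ and of the tangent spaces to the fibers of $\psi_1,\dots,\psi_m$. There are only countably many subtori, so one and the same $G''$ occurs on a Zariski dense subset of $D'$. Then $D'$ is invariant under translations by $G''$, whence $G''\subset V_0$. This gives $r_0\leq1$, so $r_0=0$. Moreover $D'$ is tangent to every factor with $q(L_i)>0$, which is absurd unless there is no such factor. Thus $r=0$, a contradiction.

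The claim and the minimality of $T'$ give $V'\subset V''\subset G'$. Therefore
$$\dim Z=\dim\cH_x+\dim V'/G=\dim\Phi-1.$$
Since $\G_x\not\subset T_xD'$, we have $\Phi\not\subset D'$, and $Z$ is a component of $\Phi\cap D'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tri}]
It remains to see that, for $q(D)=0$, the divisor $D'$ does not lie over the discriminant of $\psi$. If it did, its leaves would be algebraic curves by a theorem of Hwang and Oguiso \cite[Theorem 1.2]{HO}. But their closures have dimension $n\geq2$.
\end{proof}

\section{Singular divisors with small leaves}

\begin{proposition}\label{example}
For every $n\geq2$ there are a projective irreducible $X$ of dimension $2n$ and an ample normal prime divisor $D\subset X$ with the following properties. The singular locus has codimension $3$ in $D$, and it consists of ordinary double points when $n=2$. The Zariski closure of a very general leaf is a Lagrangian submanifold of general type.
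\end{proposition}

\begin{proof}
Let $S$ be a K3 surface with a sufficiently ample line bundle $H$, and let $X=S^{[n]}$. The tautological bundle $H^{[n]}$ has rank $n$, it is generated by $H^0(S,H)$, and its determinant is very ample \cite{CG}. For a very general $n$-dimensional subspace $W\subset H^0(S,H)$, let $D$ be the degeneracy divisor of $W\otimes\cO_X\to H^{[n]}$.

By Kleiman's transversality theorem, $\operatorname{Sing}D$ is the locus of corank at least two. It has codimension $4$ in $X$, and along the stratum of corank two $D$ has the equation $x_1x_4=x_2x_3$. It is non-empty, since it contains the length $n$ subschemes of the base locus of a pencil in $W$. Being ample and normal, $D$ is irreducible.

The divisor $D$ is rationally fibered over the projective space of curves $C$ defined by $W$, with fibers the Lagrangian submanifolds $C^{(n)}$. The normal bundle of $C^{(n)}$ is its cotangent bundle. So the variation of $C$ gives $n-1$ holomorphic one-forms on $C^{(n)}$, independent at a general point, and their common kernel is $T_D^\perp=\F$. These forms come from the Jacobian $J(C)$. For very general $C$, the Jacobian is simple \cite{CvG} of dimension greater than $n$.

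Suppose that the closure $Z$ of a very general leaf is smaller than $C^{(n)}$. By Observation \ref{gauss}, a non-zero combination of our forms vanishes on $Z$. The image of $Z$ in $J(C)$ then has positive dimension and lies in a translate of a proper abelian subvariety, which is impossible. So $Z=C^{(n)}$, and this is of general type because the genus of $C$ exceeds $n$.
\end{proof}

With no condition on the singularities, every dimension from $1$ to $2n-1$ occurs. Let $S$ be elliptic with fiber $E$. On $S^n$ take a general divisor of $H^{\boxtimes j}$ or of $H^{\boxtimes j}\boxtimes\cO(E)$, with trivial bundles on the remaining factors. By Theorem \ref{closure}, the closure of a very general leaf has dimension $2j-1$ or $2j$ respectively. The same holds for the image of this divisor in $S^{[n]}$.

\section{Twisted forms on a big divisor}

From now on $X$ is irreducible, $n\geq2$, and $D$ is smooth with $q(D)>0$. Then $X$ is projective and $D$ is nef and big. By the base point free theorem, $D=\pi^*\bar D$ for a birational morphism $\pi:X\to\bar X$ and an ample Cartier divisor $\bar D$ on the normal variety $\bar X$. A prime divisor $E$ is contracted by $\pi$ exactly when $q(E,D)=0$.

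As in \cite{Ab2}, the morphism $\pi$ is semismall, so the Lefschetz theorem \cite[II.1.1]{GM} applies. It shows that $D$ is simply connected and that $H^2(X,\mathbb Z)=H^2(D,\mathbb Z)$. Since $\omega|_D\neq0$, also $\operatorname{Pic}X=\operatorname{Pic}D$. The degree of $L|_D$ with respect to $K_D=D|_D$ is a positive multiple of $q(L,D)$.

We need three auxiliary results. The first is trivial when $D$ is ample.

\begin{lemma}\label{flow}
(i) Let $M$ be a line bundle on $X$. Every $y\in\bar D$ has a neighbourhood $U$ such that each global section of $\Omega^k_D\otimes M$ lifts to a section of $\Omega^k_X\otimes M$ over $\pi^{-1}(U)$.

(ii) If $X'\to\bar X$ is another projective symplectic resolution, then the preimage $D'$ of $\bar D$ is smooth, and $D\dasharrow D'$ is an isomorphism in codimension one.
\end{lemma}

\begin{proof}
Take $U$ Stein, with an equation $s$ of $\bar D$. As $\pi_*\cO_X=\cO_{\bar X}$, the Poisson bracket descends to $U$. As $H^1(\pi^{-1}(U),\cO)=0$, every vector field on $\pi^{-1}(U)$ lifts to every line bundle.

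Suppose that $\{s,t\}(y)=0$ for all functions $t$. Then the Hamiltonian flow of $s$ preserves the projective variety $\pi^{-1}(y)$ and lifts to an ample line bundle on it. By Borel's theorem the flow has a fixed point. This is impossible, because $ds$ has no zeros on $D$.

So after shrinking $U$ there is a function $t$ with $\{s,t\}$ invertible. A multiple $v$ of its Hamiltonian field by a function on $U$ satisfies $v(s)=1$. For suitable $U$, the flow of $v$ identifies $\pi^{-1}(U)$ with the product of $D\cap\pi^{-1}(U)$ and a disc, and identifies $M$ with a pull-back from the first factor. This proves (i).

The field $v$ is also defined on $X'$, so $D'$ is smooth. The loci in $X$ and $X'$ where $X\dasharrow X'$ is not an isomorphism have codimension at least two and are preserved by the flow. They therefore meet $D$ and $D'$ in codimension at least two.
\end{proof}

\begin{lemma}\label{logext}
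Let $(Y,\Delta)$ be a log canonical pair with $\Delta$ reduced, and $M$ a $\Q$-Cartier Weil divisor. Let $\mu:\hat Y\to Y$ be a resolution, and $\hat\Delta$ a simple normal crossing divisor containing the exceptional locus and $\mu^{-1}(\Delta)$. Suppose that a meromorphic form $\theta$ on an open subset of $Y$ is a section of $\Omega^j(\log\Delta)(M)$ outside codimension two. Then $\mu^*\theta$ is a section of $\Omega^j_{\hat Y}(\log\hat\Delta)(\lfloor\mu^*M\rfloor)$.
\end{lemma}

\begin{proof}
For $M=0$ this is the extension theorem \cite[Theorem 1.5]{GKKP}. It asserts the reflexivity of a coherent direct image, so it applies to analytic open sets as well. In general, pass locally to the index one cover of $M$. It is \'etale in codimension one, so the pair remains log canonical, and $M$ becomes the divisor of a function $g$. Apply the theorem to $g\theta$. A logarithmic frame along a prime divisor pulls back to a logarithmic frame along each divisor above it in a finite cover. Hence, along any component of $\hat\Delta$, the coefficients of $\mu^*\theta$ in such a frame have poles bounded by $\mu^*M$. Their orders are integers, so we may round down.
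\end{proof}

The next lemma is Verbitsky's vanishing theorem \cite{Ve}, with coefficients in $\Omega^j_X$. We include the computation in the degree we need.

\begin{lemma}\label{verb}
If $q(M,\kappa)<0$ for a line bundle $M$ and a K\"ahler class $\kappa$, then $H^1(X,\Omega^j_X\otimes M)=0$ for all $j$.
\end{lemma}

\begin{proof}
Take the hyperk\"ahler structure $(I,J,K)$ with K\"ahler class $\kappa$, and the metric on $M$ with harmonic curvature. The curvature of $\Omega^j_X\otimes M$ is $R-c\kappa\otimes\operatorname{Id}$, where $c>0$ and $R$ is $SU(2)$-invariant. For a $(0,1)$-form $u$ with values in this bundle, the Bochner--Kodaira formula reads
$$\|\bar\partial u\|^2+\|\bar\partial^*u\|^2=\|\nabla^{0,1}u\|^2+R(u)-c\|u\|^2,$$
where $R(u)$ is the integral of the Nakano form of $R$. Apply the same formula for the complex structure $-I$ to $Ju$. Since $J$ is parallel and preserves $R$, we get
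$$0\leq\|\nabla^{1,0}u\|^2+R(u)+c\|u\|^2.$$
Since $R$ is primitive, $\|\nabla^{1,0}u\|^2=\|\nabla^{0,1}u\|^2-2nc\|u\|^2$. Together these give $\|\bar\partial u\|^2+\|\bar\partial^*u\|^2\geq(2n-2)c\|u\|^2$, so there are no harmonic forms.
\end{proof}

Assume now, for a contradiction, that $N_\F\simeq N_\F^*$ is not stable. Then $N_\F^*$ has a saturated subsheaf of rank $k$, with $0<k<2n-2$, and of non-negative degree. Its symplectic orthogonal has the same determinant, so we may assume $k\leq n-1$. Write this determinant as $M^{-1}|_D$. We obtain a line bundle $M$ on $X$ with $q(M,D)\leq0$ and a form
$$\eta\in H^0(D,\textstyle\bigwedge^kN_\F^*\otimes M)\subset H^0(D,\Omega^k_D\otimes M).$$
It is decomposable at each point, and its zero set $\Sigma$ has codimension at least two. We use additive notation for line bundles.

\begin{proposition}\label{big}
The Weil divisor class $\pi_*(D-M)$ on $\bar X$ is big.
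\end{proposition}

\begin{proof}
Suppose first that $M$ is pseudoeffective. Take its divisorial Zariski decomposition $M\equiv P+B$ \cite{Bou}. Both terms pair non-negatively with $D$, so both are orthogonal to $D$. As $q(P)\geq0$, the signature of $q$ forces $P=0$. The components of $B$ are contracted by $\pi$, and $D-M+B\equiv D$ is big. This proves the claim in this case.

Suppose from now on that $M$ is not pseudoeffective.

\smallskip
\emph{Step 1: $\eta$ is a residue.} There is a movable divisor $H$ with $q(M,H)<0$. Run the minimal model program for $H$ over $\bar X$. It consists of flops and ends with a symplectic resolution on which $H+mD$ is nef for large $m$ \cite{MZ}. By Lemma \ref{flow}(ii) we may replace $X$ by this resolution, keeping all the properties of $D$ and $\eta$. Since $q(M,H+mD)<0$, there is now a K\"ahler class $\kappa$ with $q(M,\kappa)<0$.

By Lemma \ref{verb} and the residue sequence, $\eta$ is the residue of a section of $\Omega^{k+1}_X(\log D)\otimes M$. Put $A=D+M$, and let $s$ be an equation of $D$. Multiplying by $s$, we obtain
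$$\Psi\in H^0(X,\Omega_X^{k+1}\otimes A),\qquad\Psi=ds\wedge\eta\ \text{ along }D.$$

\emph{Step 2: $A$ is big.} Consider the map $\Psi\wedge\,:\Omega^1_X\to\Omega^{k+2}_X\otimes A$. On $D\setminus\Sigma$ it has rank $2n-k-1$, because $\Psi$ is non-zero and decomposable there.

Suppose that its generic rank on $X$ is the same. Then, near $D\setminus\Sigma$, the annihilator of its kernel is a subbundle $\mathcal D\subset T_X$ with $\F\subset\mathcal D|_D\subset T_D$. Extend a local section $\xi$ of $\F$ to a section $\tilde\xi$ of $\mathcal D$, and consider the function $(\tilde\xi(s)/s)|_D$. It does not depend on the extension: two extensions differ by $su$ with $u\in\mathcal D$, and $u(s)$ vanishes on $D$. It is $\cO_D$-linear in $\xi$, and it changes by $\xi(g)/g$ when $s$ is multiplied by a unit $g$. So it defines a partial connection on $\cO_D(D)$ outside $\Sigma$. This contradicts Lemma \ref{bott}, since $q(D)>0$.

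Hence the minors of size $2n-k$ vanish on $D$ but not on $X$. They give a non-zero section of a tensor power of $\Omega^1_X\simeq T_X$ twisted by $(2n-k)A-D$. On a non-uniruled projective manifold, a torsion-free quotient of a tensor power of the cotangent bundle has pseudoeffective determinant \cite{CP}. So $(2n-k)A-D$ is pseudoeffective, and $A$ is big.

\smallskip
\emph{Step 3: the negative part of $A$ is contracted by $\pi$.} Represent $A$ by a divisor, and let $f:X\dasharrow X_A$ be its canonical model \cite{BCHM}. It is a birational contraction onto a variety with canonical singularities. We have $A=P+B$, where $P=f^*f_*A$ and $B$ is effective and $f$-exceptional. The $\Q$-divisor $P$ is big and movable, so $q(P)>0$.

Let $E$ be a component of $B$, with local equation $x$. It is different from $D$, because a multiple of $D$ moves. Apply Lemma \ref{logext} to $\Psi$ on $X_A$, with the divisor $f_*A$ and no boundary. At the general point of $E$, it shows that $\Psi$ is a section of
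$$\Omega_X^{k+1}(\log E)(\lfloor P\rfloor)\subset\Omega^{k+1}_X(\log E)(A-E).$$
Therefore $\Psi\wedge dx/x$ is holomorphic as an $A$-valued form, in codimension one and hence everywhere. Restricting to $D$, we see that $\eta\wedge dx/x$ is holomorphic on $D$. Contracting with a local generator $\xi$ of $\F$, we see that $\eta\cdot\xi(x)/x$ is holomorphic. As $\eta$ has no divisorial zeros, $\xi(x)/x$ is holomorphic. By Lemma \ref{bott}, $q(E,D)=0$.

\smallskip
\emph{Step 4: conclusion.} Now $q(P,D)=q(A,D)\leq q(D)$. It follows that $q(2D-P,D)>0$ and
$$q(2D-P)=4q(D)-4q(P,D)+q(P)\geq q(P)>0.$$
So $2D-P=D-M+B$ is big, and $\pi_*B=0$.
\end{proof}

\section{Conclusion by vanishing theorems}

We use the logarithmic Akizuki--Nakano theorem in the following form, which is Serre dual to \cite[Theorem 2.1.1]{AMPW}. Let $\Delta$ be a simple normal crossing divisor on a projective manifold $Y$, and $H$ an ample $\Q$-divisor whose fractional part is supported on $\Delta$. Then
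\begin{equation}\label{AN}
H^i(Y,\Omega^j_Y(\log\Delta)(-\lceil H\rceil))=0\qquad\text{for }i+j<\dim Y.
\end{equation}

\begin{proposition}\label{stable}
If $D$ is smooth and $q(D)>0$, then $N_\F$ is stable.
\end{proposition}

\begin{proof}
Otherwise we have $M$ and $\eta$ as in the previous section. Let $\eta_0$ be the primitive component of $\eta$ for the symplectic form on $N_\F$. Thus $\eta_0\wedge\omega^{n-k}=0$ on $D$.

We first check that $\eta_0\neq0$. If not, then $\eta=\omega\wedge\zeta$ at a general point, with $\zeta\in\bigwedge^{k-2}N_\F^*$. Multiplication by $\omega$ is injective in degree $k-1\leq n-2$. So each of the $k$ independent one-forms dividing $\eta$ also divides $\zeta$. This forces $\zeta=0$, which is absurd.

By Lemma \ref{flow}(i), there is an open cover $(U_a)$ of $\bar X$ such that $\eta_0$ has lifts $\eta_a\in H^0(\pi^{-1}(U_a),\Omega^k_X\otimes M)$. The kernel of the restriction $\Omega_X^j\otimes M\to\Omega^j_D\otimes M$ is
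$$\mathcal A^j=\Omega_X^j(\log D)(M-D).$$
So $\eta_a-\eta_b$ is a section of $\mathcal A^k$, and $\eta_a\wedge\omega^{n-k}$ is a section of $\mathcal A^{2n-k}$. We represent $M$ by a divisor not involving $D$, and regard all these sections as meromorphic forms.

Let $Y\to\bar X$ be a small $\Q$-factorialization \cite[Corollary 1.4.3]{BCHM}, and let $D_Y$, $M_Y$ be the transforms of $D$, $M$. The pair $(Y,D_Y)$ is crepant to $(X,D)$, hence log canonical. By Proposition \ref{big}, $D_Y-M_Y$ is the sum of an ample $\Q$-divisor and an effective one. Since $D_Y$ is nef, we may assume that the effective one does not contain $D_Y$. On a suitable log resolution $\mu:\hat Y\to Y$ we then have
$$\mu^*(D_Y-M_Y)=H+F,$$
where $H$ is ample and $F$ is effective and does not contain the strict transform $\hat D$ of $D$. Moreover there is a simple normal crossing divisor $\hat\Delta$ containing the exceptional locus, $\hat D$, and the supports of $H$ and $F$. The coefficient of $\hat D$ in $H$ is $1$. Put
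$$\mathcal B^j=\Omega^j_{\hat Y}(\log\hat\Delta)(-\lceil H\rceil).$$
As $\lfloor\mu^*(M_Y-D_Y)\rfloor\leq-\lceil H\rceil$, Lemma \ref{logext} shows that a section of $\mathcal A^j$ over an open subset of $\bar X$ gives a section of $\mathcal B^j$ over the same subset.

By (\ref{AN}), $H^1(\hat Y,\mathcal B^k)=0$, since $k+1<2n$. So $\eta_a-\eta_b=\beta_a-\beta_b$, where $\beta_a$ is a section of $\mathcal B^k$ over $U_a$. The forms $\eta_a-\beta_a$ glue to a global meromorphic form $\theta$. At a general point of $\hat D$ the $\beta_a$ restrict to zero on $\hat D$, so $\theta$ restricts to $\eta_0$. In particular $\theta\neq0$.

On the other hand, $\omega$ is holomorphic on $\hat Y$, and so
$$\theta\wedge\omega^{n-k}=\eta_a\wedge\omega^{n-k}-\beta_a\wedge\omega^{n-k}$$
is a global section of $\mathcal B^{2n-k}$. It vanishes by (\ref{AN}), because $k\geq1$. But multiplication by $\omega^{n-k}$ is injective on $k$-forms wherever $\omega$ is non-degenerate. Hence $\theta=0$, a contradiction.
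\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Since $D$ is not uniruled, $q(D)\geq0$. Lemma \ref{model} shows that (ii) implies (iii). Under (iii), the fibers are Lagrangian and define a foliation of rank $n$ on $D$ containing $\F$, which gives (i).

If (ii) fails, then $N_\F$ is stable by Proposition \ref{stable}. A foliation $\G$ as in (i) would give a subsheaf $\G/\F\subset N_\F$ of intermediate rank, preserved by the Bott connection. By Lemma \ref{bott} it would have degree zero, contradicting stability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{galois}]
We start with two remarks. First, $D$ has no invariant divisors, since by Lemma \ref{bott} they would have degree zero. In particular $\F$ has no non-constant rational first integrals. Secondly, $N_\F$ has no holomorphic connection, even outside codimension two. Such a connection would extend to $D$ and force $c_2(N_\F)=0$. But $T_X|_D$ has a filtration with quotients $\cO_D(-D)$, $N_\F$, $\cO_D(D)$, so that
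$$c_2(N_\F)\cdot D^{2n-3}=c_2(X)\cdot D^{2n-2}+D^{2n}>0.$$

Let $W=\C^{2n-2}$. The bundle $R_k$ is principal under the group $\Gamma_k$ of $k$-jets of symplectic automorphisms of $(W,0)$. This group is connected, with Lie algebra $S^2W\oplus\dots\oplus S^{k+1}W$ under the truncated Poisson bracket. It acts birationally on the base of the fibration of $R_k$ by leaf closures (Observation \ref{fibration}), and by the first remark it has no non-constant invariants there. By the theorems of Weil and Rosenlicht, this base is birational to a homogeneous space $\Gamma_k/G_k$.

We obtain an $\F$-invariant rational section of $R_k/G_k\to D$. The locus where it is not regular is invariant, so it has codimension at least two. Over its complement $D^\circ$ we have an invariant reduction of $R_k$ to $G_k$, whose total space is the closure of a leaf. Up to conjugation, $G_k$ maps onto $G_j$ for $j\leq k$. We must show that $G_k=\Gamma_k$.

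The group $G_1\subset Sp(W)$ is connected, because the reduction is irreducible and $D^\circ$ is simply connected. It acts irreducibly on $W$, by Lemma \ref{bott} and Proposition \ref{stable}. Suppose that $G_1\neq Sp(W)$. By Cartan's classification (see \cite{KN}), an irreducible linear Lie algebra with non-zero first prolongation either contains the scalars or is $\mathfrak{sl}$ or $\mathfrak{sp}$. So the first prolongation of $\operatorname{Lie}G_1$ is zero. As $G_1$ is reductive, every $G_1$-structure then has a unique connection whose torsion lies in a fixed invariant complement to the image of the Spencer map. On the local leaf spaces these connections are canonical, so they glue to a holomorphic connection on $N_\F|_{D^\circ}$. This is impossible, and $G_1=Sp(W)$.

The kernel of $G_2\to G_1$ is a submodule of the irreducible module $S^3W$. If it were zero, $G_2$ would be a Levi subgroup of $\Gamma_2$, hence conjugate to the subgroup of linear maps. The reduction would then be a connection on the local leaf spaces, which we have excluded. So $G_2=\Gamma_2$. Finally, $S^3W$ generates the nilpotent Lie algebra $S^3W\oplus\dots\oplus S^{k+1}W$. Any subgroup of $\Gamma_k$ mapping onto $\Gamma_2$ is therefore the whole of $\Gamma_k$.
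\end{proof}

\end{document}
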